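# The maximal lifetime of quasinormal mode sums

Claude

*Autonomous unpublished manuscript*

## Abstract

A sum of quasinormal modes can hold its energy outside a horizon for much longer than any one of its terms. Carballo and Withers found sums of $M$ modes with lifetimes of order $\log M$, in closed form in two solvable cases and numerically in others. We determine the longest possible lifetime. At fixed angular momentum it is $(2/\kappa)\log M+O(1)$, where $\kappa$ is the surface gravity of the coldest horizon bounding the region. The $M$ least damped modes attain this value, and no choice of $M$ modes exceeds it. It is at least twice the lifetime of the known closed-form sums. We prove the result for scalar fields in the de Sitter static patch, Schwarzschild-AdS and Schwarzschild-de Sitter. Using the known asymptotics of highly damped frequencies, we also obtain it for scalar, electromagnetic and gravitational perturbations of Schwarzschild. For a single horizon we find the limiting shape of the energy growth curve. Finally, we derive the power of $M$ with which the resolvent of the truncated Hamiltonian diverges.

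## 1 Introduction

The eigenvalues of a dissipative system fix its rate of decay at late times. When the eigenfunctions are not orthogonal, it is a separate problem to find when that decay has to begin. Linear perturbations of black holes are of this kind, since their quasinormal modes (QNMs) overlap in the energy inner product on hyperboloidal slices [1, 2].

In this work we ask how long a sum of $M$ QNMs can postpone its decay. The question was raised by Carballo and Withers [1], who studied the energy growth curve of the space $W$ spanned by the modes,

$$
G_W(\tau)=\sup_{\xi(0)\in W}\frac{E[\xi(\tau)]}{E[\xi(0)]}. \tag{1.1}
$$

They constructed closed-form sums with lifetime $\log M$ in dS$_4$ and $\frac12\log M$ in BTZ, each for one value of the mass and in units where $\kappa=1$. For these and other backgrounds they presented analytic or numerical evidence of a plateau $G_W\simeq1$ of logarithmic length. A similar plateau was later seen for a spectral discretisation of the Pöschl-Teller model [3], and the method was extended to charged fields [4]; see [5] for a review. To our knowledge there has been no upper bound on the length of the plateau, no determination of its coefficient, and no derivation of the logarithm beyond the two closed-form examples.

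We supply all three. Fix the background and the transverse quantum numbers. Let $\kappa$ be the smallest surface gravity among the horizons bounding the region, let $\gamma_0$ be the slowest QNM decay rate, and set

$$
\tau_M=\frac{2}{\kappa}\log M . \tag{1.2}
$$

Our main result is that for each $0<\sigma<\min(\kappa,\gamma_0)$ there is a constant $C$ such that, for all $M\geq1$ and $\tau\geq0$,

$$
G_W(\tau)\leq C\,e^{-2\sigma(\tau-\tau_M)}\qquad\text{for every choice of } M \text{ QNMs}, \tag{1.3}
$$

$$
G_W(\tau)\geq 1-C\,e^{-\sigma(\tau_M-\tau)/2}\qquad\text{for the } M \text{ least damped QNMs}. \tag{1.4}
$$

Thus the optimal growth curve falls from one to zero at time $\tau_M$, in a window whose width does not grow with $M$.

We prove (1.3) and (1.4) for a general class of analytic potentials with one or two non-degenerate horizons, without any prior knowledge of the spectrum. For asymptotically flat Schwarzschild we take one spectral input from the literature, the spacing of highly damped frequencies [6, 7], stated in (6.1).

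Our tools are classical. We describe $W$ by its characteristic function, in the sense of Livšic, Sz.-Nagy–Foias and Lax–Phillips [8, 9], and the lifetime appears as a Wigner time delay [10]. For one horizon this delay is a sum of reciprocal frequencies, as in Müntz approximation [11], and it was already noticed in [1] that $G_W$ then depends only on the spectrum. When energy leaves through two ends, the spectrum fixes only the total delay. Most of the work lies in finding how it is divided between the ends.

Section 2 develops the method and settles the case of one horizon, which we apply to de Sitter in section 3 and to Schwarzschild-AdS in section 4. Sections 5 and 6 treat Schwarzschild-de Sitter and Schwarzschild. Section 7 concerns pseudospectra, and section 8 lists what remains open. Technical steps are proved in the appendices.

## 2 Generalities

Throughout, $C$ and $c$ are positive constants which may change from line to line. They may depend on the background, the transverse quantum numbers and $\sigma$, but not on the number of modes or on $\tau$. It suffices to treat large $M$, since small $M$ is then covered by increasing $C$.

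### 2.1 Hyperboloidal slices, energy and QNMs

After separating the transverse directions, perturbations obey

$$
\left(\partial_t^2-\partial_x^2+V(x)\right)\psi=0, \tag{2.1}
$$

where $x$ is the tortoise coordinate and $V$ is real and analytic. For a scalar $\Phi$ in $d+1$ dimensions, $\psi=r^{(d-1)/2}\Phi$. We allow three kinds of end for the range of $x$.

- **Horizon.** Here $|x|\to\infty$, and $V$ is a convergent power series in $y=e^{-2\kappa_i|x|}$ with no constant term. This holds whenever an analytic metric function has a simple zero, since $y$ is then an analytic local coordinate.
- **Reflecting end.** Here $x\to0$, and $V-(\nu^2-\frac14)/x^2$ is analytic at $x=0$ for some $\nu\geq0$. We impose $\psi\sim|x|^{\nu+1/2}$.
- **Null infinity of Schwarzschild.** This appears only in section 6.

End 1 is always a horizon at $x\to-\infty$. Horizons and null infinity will be called radiating ends.

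Near a radiating end, hyperboloidal time $\tau$ equals $t-|x|$ plus a smooth function of $y$, or of $1/r$ at null infinity. We make this function vanish at the ends by shifting the origin of $t$, and also that of $x$ if there are two radiating ends.

We use the Killing energy $E$ on the slices, as in [1], and assume that it is positive definite, as it is in all our examples. It obeys the flux law

$$
-\partial_\tau E=\sum_{\text{radiating ends}}|\partial_\tau\psi|^2 . \tag{2.2}
$$

We write $s=-i\omega$, so that a QNM sits at $s=-\lambda$ and behaves as $e^{-\lambda\tau}$. QNMs are defined by smoothness at the future horizon [12]. At a degenerate frequency we include the generalised modes, which carry extra powers of $\tau$, and we count $\lambda$ with multiplicity. A choice of $M$ QNMs means an $M$-dimensional space $W$ spanned by such modes and invariant under time translation. We write $W_\Lambda$ for the span of all modes with $|\lambda|\leq\Lambda$.

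### 2.2 Energy growth curve

Give $W$ the energy inner product. Let $A=-i\mathcal H_W$ be the generator of time translations on $W$, and let $K\xi$ be the vector of values of $\partial_\tau\psi$ at the radiating ends. Then (2.2) reads $A+A^\dagger=-K^\dagger K$. The characteristic function of $W$ is the $1\times1$ or $2\times2$ matrix

$$
\Theta_W(s)=1-K(s-A)^{-1}K^\dagger . \tag{2.3}
$$

We need four standard properties, derived in appendix A.

**(i)** $\Theta_W$ is unitary on the imaginary axis, and $\Theta_W(s)^{-1}=\Theta_W(-\bar s)^\dagger$. Its singular values are at most one for $\mathrm{Re}\,s>0$ and at least one for $\mathrm{Re}\,s<0$. Its determinant is

$$
B_W(s)=\prod_{\lambda}\frac{s-\bar\lambda}{s+\lambda}, \tag{2.4}
$$

where the product runs over the modes in $W$. In particular $\|\Theta_W\|\leq|B_W|$ for $\mathrm{Re}\,s<0$.

**(ii)** If $W\subset W'$, then $\Theta_{W'}=\Theta_W\tilde\Theta$, where $\tilde\Theta$ satisfies (i) with the product taken over the additional modes.

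**(iii)** Let $\Theta_W$ act on square-integrable functions of time by multiplying their two-sided Laplace transforms. If $P_{<0}$ and $P_{>\tau}$ restrict a function to the indicated times, then

$$
G_W(\tau)=\|P_{>\tau}\,\Theta_W\,P_{<0}\|^2 . \tag{2.5}
$$

**(iv)** Suppose that $W$ is closed under complex conjugation. If it contains a solution whose values at the radiating ends are $\mathrm{Res}_{s=s_0}\,e^{s\tau}v(s)$, with $\mathrm{Re}\,s_0<0$, then

$$
\mathrm{Res}_{s=s_0}\;v(s)^T\,\Theta_W(-s)=0 . \tag{2.6}
$$

By (2.5), the length of the plateau is the longest delay that the lossless filter $\Theta_W$ can give a pulse. We write $\Theta_\Lambda$ and $B_\Lambda$ when $W=W_\Lambda$.

### 2.3 A sum rule for QNM frequencies

In appendix B we show that, when each end is a horizon or is reflecting, all modes decay and

$$
\mathrm{Re}\,\lambda\geq c|\lambda|,\qquad \dim W_\Lambda\leq C\Lambda,\qquad \sum_{|\lambda|\leq\Lambda}\frac1\lambda=\mu\log\Lambda+O(1), \tag{2.7}
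$$

with

$$
\mu=\sum_{\text{horizons}}\frac1{\kappa_i}. \tag{2.8}
$$

The sum in (2.7) is real because the spectrum is closed under conjugation. For an AdS black hole with one mirror pair of evenly spaced lines of QNMs, (2.8) reduces to the relation between spacing, angle and temperature found in [13].

Write $\langle\eta\rangle=1+|\eta|$ and $\log^+=\max(\log,0)$. From (2.7) it follows that, uniformly in real $\eta$,

$$
\log|B_\Lambda(\mp\sigma+i\eta)|=\pm2\sigma\mu\,\log^+\frac{\Lambda}{\langle\eta\rangle}+O(1). \tag{2.9}
$$

To see this, put $\zeta=\lambda+i\eta$. Then $|\zeta|\geq\gamma_0>\sigma$, and $|\zeta|\geq c(|\lambda|+|\eta|)$ by the first part of (2.7). At $s=-\sigma+i\eta$ each mode contributes

$$
\log\left|\frac{\zeta+\sigma}{\zeta-\sigma}\right|=2\sigma\,\mathrm{Re}\,\frac1\zeta+O(|\lambda|^{-3}).
$$

The modes with $|\lambda|\leq\langle\eta\rangle$ number $O(\langle\eta\rangle)$ and contribute $O(1)$ in total. For the others, $1/\zeta=1/\lambda+O(|\eta|/|\lambda|^2)$. These errors also sum to $O(1)$, because $\sum_{|\lambda|>R}|\lambda|^{-2}\leq C/R$. The sum rule now gives the upper sign in (2.9), and (i) gives the lower one.

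The same estimate holds, with $\mu=1/\kappa_i$, for the product over Matsubara frequencies,

$$
D_i(s)=\prod_{1\leq k\leq\Lambda/\kappa_i}\frac{s-k\kappa_i}{s+k\kappa_i}. \tag{2.10}
$$

### 2.4 Bounds on the lifetime

We now reduce (1.3) and (1.4) to (2.7) and two estimates on the line $s=-\sigma+i\eta$:

$$
\|\Theta_\Lambda(s)\|\leq C\Lambda^{2\sigma/\kappa},\qquad |\Theta_\Lambda(s)^{-1}v(s)|\leq C\left(\frac{\langle\eta\rangle}{\Lambda}\right)^{2\sigma/\kappa}. \tag{2.11}
$$

The second is required for just one vector function $v\not\equiv0$, independent of $\Lambda$, which is holomorphic and bounded for $|\mathrm{Re}\,s|\leq\sigma$. Both hold automatically for $|s|\geq\Lambda/2$, where $\|\Theta_\Lambda\|\leq|B_\Lambda|\leq C$ and $\|\Theta_\Lambda^{-1}\|\leq1$.

**Upper bound.** Let $a(t)$ be supported in $t<0$, so that $\|e^{\sigma t}a\|\leq\|a\|$. The weight $e^{\sigma t}$ moves the Laplace transform to the line $\mathrm{Re}\,s=-\sigma$. Plancherel's theorem then gives

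$$
\|P_{>\tau}\Theta_Wa\|\leq e^{-\sigma\tau}\|e^{\sigma t}\Theta_Wa\|\leq e^{-\sigma\tau}\sup_\eta\|\Theta_W(-\sigma+i\eta)\|\;\|a\|. \tag{2.12}
$$

Given any choice $W$ of $M$ modes, take $\Lambda=M$ and $W'=W+W_\Lambda$. This adds at most $M$ modes to $W_\Lambda$, all with $\mathrm{Re}\,\lambda\geq cM$. Each adds a factor of modulus at most $1+C/M$ to (2.4) on our line. By (ii) and (2.11), $\|\Theta_{W'}\|\leq Ce^{\sigma\tau_M}$ there. Since $G_W\leq G_{W'}$, equations (2.5) and (2.12) give (1.3).

**Lower bound.** Put $T=(2/\kappa)\log\Lambda$. Let $\chi(t)$ be the unit-norm pulse whose transform is proportional to $e^{s^2}v(s)$. Both $e^{\sigma t}\chi$ and $e^{-\sigma t}\chi$ are square integrable. We prescribe the output $b(t)=\chi(t-t_1)$, and define the input by $a=\Theta_\Lambda^{-1}b$, which also has unit norm. Then

$$
\|P_{<\tau}b\|\leq Ce^{-\sigma(t_1-\tau)},\qquad \|P_{>0}a\|\leq\|e^{\sigma t}a\|\leq Ce^{-\sigma(T-t_1)} .
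$$

The last step uses (2.11) and the holomorphy of $\Theta_\Lambda^{-1}$ in the left half-plane. Choosing $t_1=(T+\tau)/2$, we obtain

$$
\sqrt{G_{W_\Lambda}(\tau)}\geq1-\|P_{<\tau}b\|-\|P_{>0}a\|\geq1-Ce^{-\sigma(T-\tau)/2}. \tag{2.13}
$$

By the first two parts of (2.7), the span of the $M$ least damped modes contains $W_\Lambda$ with $\Lambda=cM$. For this $\Lambda$ we have $T=\tau_M+O(1)$, and (1.4) follows.

### 2.5 A single horizon

If end 2 is reflecting, then $\Theta_\Lambda=B_\Lambda$ and $\mu=1/\kappa$. So (2.9) gives (2.11) with $v=1$, which proves (1.3) and (1.4) in this case.

We can also resolve the end of the plateau. For the $M$ least damped modes, define

$$
T_W=\sum_\lambda 2\,\mathrm{Re}\frac1\lambda=\sum_{n=1}^M\frac{2|\mathrm{Im}\,\omega_n|}{|\omega_n|^2},\qquad Q_W(s)=\prod_\lambda\frac{1-s/\bar\lambda}{1+s/\lambda}\,e^{2s\,\mathrm{Re}(1/\lambda)} . \tag{2.14}
$$

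Here $T_W$ is the Wigner delay of $B_W$ at zero frequency, and $T_W=\tau_M+O(1)$ by (2.7). Up to a constant phase, $Q_W=e^{sT_W}B_W$. Hence $G_W(T_W+u)=\|P_{>u}Q_WP_{<0}\|^2$.

For bounded $s$ the factors in $Q_W$ are $1+O(|\lambda|^{-2})$. So $Q_W$ converges, locally uniformly away from poles, to the product $Q_\infty$ over the whole spectrum. Applying (2.9) to $W_{cM}$ and bounding the remaining factors as before, we also have

$$
|Q_W(-\sigma+i\eta)|\leq C\min(\langle\eta\rangle,M)^{-2\sigma/\kappa}.
$$

The convergence is therefore uniform on the whole line $\mathrm{Re}\,s=-\sigma$.

Now apply (2.12) to differences $Q_W-Q_{W'}$. It shows that $P_{>u}Q_WP_{<0}$ converges in norm, uniformly for $u$ bounded below. Dominated convergence on the imaginary axis identifies the limit as $P_{>u}Q_\infty P_{<0}$. For large negative $u$, both the growth curve and its limit are close to one by (1.4). We conclude that

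$$
\lim_{M\to\infty}\ \sup_{\tau\geq0}\,\big|G_W(\tau)-\mathcal G(\tau-T_W)\big|=0,\qquad \mathcal G(u)=\|P_{>u}Q_\infty P_{<0}\|^2, \tag{2.15}
$$

with $\mathcal G(-\infty)=1$ and $\mathcal G(+\infty)=0$. At large $M$, adding a mode simply translates the curve by $2|\mathrm{Im}\,\omega_n|/|\omega_n|^2$.

## 3 de Sitter static patch

Consider a scalar with $m^2>0$ in dS$_{d+1}$, $d\geq2$, with metric function $f=1-r^2$. The origin is a reflecting end with $\nu=l+d/2-1$, and $\kappa=1$. By section 2.5, the maximal lifetime is $2\log M+O(1)$ for every $d$, $l$ and $m$. We first exhibit a sum with this lifetime and then compute the limiting curve.

### 3.1 An analytic example

Take $d=3$, $l=0$, $m^2=2$, with the slices of [1], and put $X=e^{-\tau}$. The general sum of the first $M$ modes is

$$
\psi=F\!\left(\tfrac{1+r}{2}X\right)-F\!\left(\tfrac{1-r}{2}X\right), \tag{3.1}
$$

where $F$ is a polynomial of degree at most $M$. Integrating (2.2) gives

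$$
E(\tau)=\int_0^{e^{-\tau}}X\,|F'(X)|^2\,dX .
$$

The example of [1] is $F'\propto(1-X)^{M-1}$, which is concentrated at $X\sim1/M$. However, a polynomial can be concentrated at a distance $1/M^2$ from the end of an interval. For $M=2n-1$ we use the Jackson kernel,

$$
F'(X)=\left(\frac{\sin n\theta}{\sin\theta}\right)^4,\qquad X=\sin^2\theta, \tag{3.2}
$$

which is a polynomial of degree $2n-2$ in $X$.

Since $|F'|\leq X^{-2}$, we have $E(0)-E(\tau)\leq\frac12e^{2\tau}$. For $X\leq n^{-2}$ we have $n\theta\leq\pi/2$, and hence $F'\geq(2n/\pi)^4$. This gives $E(0)\geq\frac12(2/\pi)^8n^4$. Therefore

$$
\frac{E(\tau)}{E(0)}\geq1-\frac{\pi^8}{16}\,\frac{e^{2\tau}}{(M+1)^4}. \tag{3.3}
$$

This sum keeps its energy until $2\log M-O(1)$, twice as long as the example of [1] built from the same modes. By (1.3), only the additive constant can be improved.

### 3.2 The limiting energy growth curve

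For general parameters the spectrum is $\lambda=\Delta_\pm+l+2n$ with $n\geq0$, where $\Delta_\pm$ are the roots of $\Delta(d-\Delta)=m^2$ [1]. Each tower contributes $M/2+O(1)$ modes to $W$. Writing (2.4) as a ratio of gamma functions, we find, up to a constant phase,

$$
M^{2s}B_W(s)\longrightarrow 4^s\prod_\pm\frac{\Gamma(a_\pm+s/2)}{\Gamma(a_\pm-s/2)},\qquad a_\pm=\frac{\Delta_\pm+l}{2}. \tag{3.4}
$$

Thus (2.15) holds with $T_W$ replaced by $2\log M$ and $Q_\infty$ replaced by the right side of (3.4).

At the conformal mass, $\Delta_\pm=(d\pm1)/2$. The duplication formula then reduces (3.4) to

$$
\frac{\Gamma\!\left(\frac{\alpha+1}{2}+s\right)}{\Gamma\!\left(\frac{\alpha+1}{2}-s\right)},\qquad \alpha=2l+d-2 .
$$

This is the Mellin multiplier of the Hankel transform, and it acts by convolution with $e^{-t/2}J_\alpha(2e^{-t/2})$. Use $p=e^{-(t-u)/2}$ for the output time and $p'=e^{t'/2}$ for the input time. The result is

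$$
\lim_{M\to\infty}G_W(2\log M+u)=\|\mathcal F\|^2,\qquad (\mathcal Fg)(p)=\varpi\int_0^1\sqrt{pp'}\,J_\alpha(\varpi pp')\,g(p')\,dp', \tag{3.5}
$$

where $\varpi=2e^{-u/2}$ and $\mathcal F$ acts on $L^2(0,1)$.

The operator $\mathcal F$ is Slepian's finite Hankel transform, whose eigenfunctions are the generalised prolate spheroidal functions [14]. Equivalently, the limiting growth curve is the largest eigenvalue of the Bessel kernel of random matrix theory [15] on the interval $[0,\varpi^2]$.

## 4 Schwarzschild-AdS

For the black brane, $f=r^2-r^{2-d}$ and $\kappa=d/2$. Near the boundary, $|x|=r^{-1}(1+O(r^{-2}))$ and $V=(\nu^2-\frac14)r^2+O(1)$, with convergent expansions in $1/r$. So for a scalar of dimension $\Delta>d/2$, the boundary is a reflecting end with $\nu=\Delta-d/2$. The energy is positive [1], and section 2.5 applies. In terms of the inverse temperature $\beta$, the maximal lifetime is

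$$
\frac{\beta}{\pi}\log M+O(1) \tag{4.1}
$$

for every $d\geq2$, $\Delta$ and transverse momentum $\vec k$. The growth curve has the limiting shape (2.15), even though the frequencies are not known in closed form for $d>2$.

For BTZ the spectrum is $\lambda=\Delta\pm ik+2n$ [16]. The limiting curve is given by (3.4) with $a_\pm=(\Delta\pm ik)/2$, and the lifetime is $2\log M+O(1)$.

At $k=0$ the two towers coincide, and half of the modes are generalised ones. If these are omitted, as in the example of [1], the remaining spectrum satisfies (2.7) with $\mu=\frac12$. The arguments of sections 2.4 and 2.5 then apply with $\mu$ in place of $1/\kappa$, and give $\log M+O(1)$. So the lifetime $\frac12\log M$ of that example can be doubled using the same modes, and doubled again using their generalised partners.

These results can be compared with the target times chosen in [1] near the ends of the computed plateaus.

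| Background | $M$ | Target times in [1] | Predicted shift per doubling of $M$ |
|---|---|---|---|
| dS$_4$ | 16, 32, 64 | 2.7, 4.1, 5.6 | $2\log2\simeq1.39$ |
| Schwarzschild-AdS$_4$ | 14, 28, 56 | 1.8, 2.6, 3.5 | $\frac43\log2\simeq0.92$ |

Those times were not defined by a fixed threshold, so this is only a consistency check.

## 5 Schwarzschild-de Sitter

Now let both ends be horizons, with $\kappa=\min(\kappa_1,\kappa_2)$. Examples are dS$_2$ with $m^2>0$, and subextremal Schwarzschild-de Sitter in any dimension with $m^2>0$, or with $m^2=0$ and $l\geq1$. By (2.8), the delay in $\det\Theta_\Lambda$ is $(2/\kappa_1+2/\kappa_2)\log\Lambda$. We show that each horizon carries its own share, by comparing $\Theta_\Lambda$ with the physical scattering matrix.

Let $u_i(s)\sim e^{-s|x|}$ be the solution of $u''=(s^2+V)u$ that is outgoing at end $i$. Put $J=\mathrm{Wr}[u_2,u_1]$, where $\mathrm{Wr}[a,b]=ab'-a'b$. The solution $\psi_i$ with unit amplitude incoming from end $i$ equals $\delta_{ij}u_j(-s)+S_{ji}(s)u_j(s)$ near end $j$, where

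$$
S(s)=\frac1{J(s)}\begin{pmatrix}\mathrm{Wr}[u_1(-s),u_2(s)]&2s\\ 2s&\mathrm{Wr}[u_1(s),u_2(-s)]\end{pmatrix}. \tag{5.1}
$$

As usual, $S$ is symmetric and is unitary on the imaginary axis, with $S(-s)=S(s)^{-1}$ and $\det S=J(-s)/J(s)$. Appendix B shows that it is holomorphic and bounded for $|\mathrm{Re}\,s|\leq\sigma$, and that its entries are ratios of entire functions of exponential type.

With $D=\mathrm{diag}(D_1,D_2)$ as in (2.10), define $U$ by

$$
\Theta_\Lambda(s)=S(s)\,D(s)\,U(s). \tag{5.2}
$$

The factor $D$ is a truncated version of the Rindler factor that is split off from black hole scattering matrices in [17]. We claim that $U$ contributes only a bounded delay:

$$
\|U(s)^{\pm1}\|\leq Ce^{C|\mathrm{Re}\,s|}\qquad\text{for }|s|\leq\Lambda/2 . \tag{5.3}
$$

The proof has three steps.

**Absence of poles.** Take $s_0$ with $\mathrm{Re}\,s_0<0$ and $|s_0|\leq\Lambda$, and let $p(s)$ be any function holomorphic at $s_0$. Consider the solution

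$$
\mathrm{Res}_{s=s_0}\;p(s)D_i(s)\,e^{st}\psi_i(x,s).
$$

The incoming amplitudes inside the residue are $\delta_{ij}\,pD_i$. They have at most simple poles, located at Matsubara frequencies of end $i$. By the criterion following (B.2), the solution is smooth at both horizons, so it belongs to $W_\Lambda$. Its values at the ends are $\mathrm{Res}\;p\,e^{s\tau}SDe_i$, where $e_i$ is the $i$th unit vector.

Since $p$ and $i$ are arbitrary, (2.6) shows that $D(s)S(s)\Theta_\Lambda(-s)=U(-s)$ is holomorphic at $s_0$. So $U$ is holomorphic on the right half-disc of radius $\Lambda$.

**Absence of zeros.** We have

$$
\det U(s)=\frac{B_\Lambda(s)\,J(s)}{J(-s)D_1(s)D_2(s)} .
$$

By appendix B, $J$ has no zeros for $\mathrm{Re}\,s\geq0$, and the QNMs are the zeros of $J(s)/\prod_i\Gamma(1+s/\kappa_i)$, with multiplicity. In the half-disc, the denominator therefore has exactly the zeros of $B_\Lambda$. So $U^{-1}$ is holomorphic there too.

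**Size.** On the diameter of the half-disc, $U$ is unitary. On the arc, $\|\Theta_\Lambda\|\leq1$ and $\|\Theta_\Lambda^{-1}\|\leq1/|B_\Lambda|$. The estimate of appendix C then applies to both $U$ and $U^{-1}$, and gives (5.3) for $\mathrm{Re}\,s\geq0$. The identity $U(s)^{-1}=U(-\bar s)^\dagger$ extends it to $\mathrm{Re}\,s<0$.

Now take $s=-\sigma+i\eta$ with $|s|\leq\Lambda/2$. Equations (5.2) and (5.3) give

$$
\|\Theta_\Lambda\|\leq C\max_i|D_i|,\qquad |\Theta_\Lambda^{-1}Se_i|\leq C/|D_i| .
$$

By (2.9) applied to $D_i$, these are the estimates (2.11), with $v=Se_i$ and $i$ labelling the colder horizon. This proves (1.3) and (1.4). The hotter horizon adds modes to the spectrum, but does not affect the coefficient of $\log M$.

## 6 Schwarzschild

Set $r_H=1$, so that $\kappa=\frac12$. We consider the Regge-Wheeler potentials

$$
V=\left(1-\frac1r\right)\left(\frac{L}{r^2}+\frac{1-j^2}{r^3}\right),\qquad L=l(l+1),
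$$

with spin $j=0,1,2$ and $l\geq j$, as well as the Zerilli potential. The solution $u_2$, outgoing at null infinity, now has a branch cut along negative real $s$. This prevents us from using the sum rule of appendix B or the factorisation (5.2).

In place of the sum rule we use the published asymptotics of the spectrum, obtained by monodromy and complex WKB methods [6, 7]. Apart from finitely many exceptions, the QNMs of each multipole are simple and form two conjugate non-real sequences $\lambda_n,\bar\lambda_n$, with

$$
\lambda_n=\kappa n+O(1). \tag{6.1}
$$

We do not rederive this. It gives (2.7) with $\mu=2/\kappa$, so the total delay is $(4/\kappa)\log\Lambda$. We will show that it is shared equally between the two singular values of $\Theta_\Lambda$.

By (ii), adding a fixed number of decaying modes does not affect (2.11). We may therefore leave the exceptions out of $W_\Lambda$. For the same reason, it does not matter whether the algebraically special mode is included, as it is in [1].

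To avoid the cut we work in $\mathrm{Re}\,s\geq0$, with the function

$$
\rho(s)=\frac{\mathrm{Wr}[u_2(s),u_1(-s)]}{2s}. \tag{6.2}
$$

Since $\mathrm{Wr}[u_2(s),u_2(-s)]=2s$, a QNM satisfies $u_1(-\lambda)=\rho(\lambda)u_2(-\lambda)$. So $\rho(\lambda)$ is the ratio of its amplitudes at null infinity and at the horizon. Appendix D proves the following facts.

- For $\mathrm{Re}\,s>0$, the only singularities of $\rho$ are simple poles at $s=k\kappa$. It extends continuously to the imaginary axis away from the origin.
- For some integer $q$, we have $|\rho|\leq C|s|^{-q}$ near the origin. Away from the origin, $\rho$ is bounded for $0\leq\mathrm{Re}\,s\leq\sigma$, and $|\rho(s)\sin(\pi s/\kappa)|\leq Ce^{C|s|}$.
- The residues are at most exponentially small: for some $k_0$,

$$
\left|\mathrm{Res}_{s=k\kappa}\,\rho\right|\geq e^{-Ck}\qquad(k\geq k_0). \tag{6.3}
$$

Let $(h_1,h_2)^T$ be either column of $\Theta_\Lambda$. By (i), $|h_1|,|h_2|\leq1$ in the right half-plane. By (2.6), $h_1+\rho h_2$ vanishes at each $\lambda$ in $W_\Lambda$. We show in turn that this combination is small, and that $h_2$ is small by itself.

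**The combination.** The function

$$
\left(\frac{s}{1+s}\right)^{q+1}(h_1+\rho h_2)\,\frac{D_1}{B_\Lambda}
$$

is holomorphic in the right half-disc of radius $\Lambda$, continuous on its closure, and bounded by $C$ on the diameter. Appendix C therefore gives

$$
|h_1+\rho h_2|\leq Ce^{C\,\mathrm{Re}\,s}\left|\frac{B_\Lambda(s)}{D_1(s)}\right|,\qquad \mathrm{Re}\,s\geq0,\quad\sigma\leq|s|\leq\Lambda/2 . \tag{6.4}
$$

**Values at Matsubara frequencies.** We compare the poles on the two sides of (6.4), which requires two elementary bounds. For real $a\geq\kappa$,

$$
\log\left|\frac{a-\bar\lambda}{a+\lambda}\right|\leq-\frac{2a\,\mathrm{Re}\,\lambda}{|a+\lambda|^2}\leq-2a\,\mathrm{Re}\frac1\lambda+\frac{4a^2}{|\lambda|^2}.
$$

Sum this over $a<|\lambda|\leq\Lambda$ using (2.7), and bound the remaining factors by one. At $a=k\kappa$ this gives

$$
|B_\Lambda(k\kappa)|\leq(Ck/\Lambda)^{4k}. \tag{6.5}
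$$

Also, for $1\leq k\leq n$,

$$
\left|\frac{d}{ds}\prod_{k'=1}^{n}\frac{s-k'\kappa}{s+k'\kappa}\right|_{s=k\kappa}=\frac{(k-1)!\,k!\,(n-k)!}{\kappa\,(n+k)!}\geq\left(\frac{ck}{n}\right)^{2k}. \tag{6.6}
$$

Multiply (6.4) by $|s-k\kappa|$ and let $s\to k\kappa$. Using (6.3), (6.5) and (6.6), we find

$$
|h_2(k\kappa)|\leq(Ck/\Lambda)^{2k},\qquad k_0\leq k<\Lambda/(2\kappa). \tag{6.7}
$$

**Interpolation.** Take $n=\lfloor\epsilon\Lambda\rfloor$ with $0<\epsilon<1$, and set

$$
\tilde D(s)=\prod_{k=k_0}^n\frac{s-k\kappa}{s+k\kappa}.
$$

Removing factors only increases the left side of (6.6). So the residues $r_k$ of $h_2/\tilde D$ at $s=k\kappa$ obey $|r_k|\leq(C\epsilon)^{2k}$. Fix $\epsilon$ so that this is at most $2^{-k}$. The rational function

$$
\frac{h_2(s)}{\tilde D(s)}-\sum_{k=k_0}^n\frac{r_k}{s-k\kappa}
$$

has no poles in the closed right half-plane or at infinity. It is bounded by $1+1/\kappa$ on the imaginary axis, and hence throughout that half-plane. It follows that $|h_2|\leq C|\tilde D|$ at any fixed distance from the points $k\kappa$.

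Now take $s=\sigma+i\eta$ with $|s|\leq\Lambda/2$. By (2.9), both $|\tilde D|$ and $|B_\Lambda/D_1|$ are at most $C(\langle\eta\rangle/\Lambda)^{2\sigma/\kappa}$. So the same bound holds for $h_2$, and by (6.4) for $h_1$. Therefore

$$
\|\Theta_\Lambda(-\sigma+i\eta)^{-1}\|=\|\Theta_\Lambda(\sigma+i\eta)\|\leq C\left(\frac{\langle\eta\rangle}{\Lambda}\right)^{2\sigma/\kappa}. \tag{6.8}
$$

This is the second estimate in (2.11), for any constant $v$.

For the first estimate, note that a $2\times2$ matrix obeys $\|\Theta\|=|\det\Theta|\,\|\Theta^{-1}\|$. Combining (6.8) with (2.9) at $\mu=2/\kappa$ gives $\|\Theta_\Lambda(-\sigma+i\eta)\|\leq C\Lambda^{2\sigma/\kappa}$, as required.

Thus (1.3) and (1.4) hold. Restoring units, the maximal lifetime of a sum of $M$ Schwarzschild QNMs of a given multipole is

$$
4r_H\log M+O(1). \tag{6.9}
$$

## 7 Relation to pseudospectra

Truncating the Hamiltonian to $M$ QNMs was proposed in [4] as a way to obtain numerically convergent pseudospectra. Our estimates determine how these depend on $M$. For $\mathrm{Im}\,\omega<0$, equation (A.2) gives

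$$
\Big|\,2|\mathrm{Im}\,\omega|\,\|(\omega-\mathcal H_W)^{-1}\|_E-\|\Theta_W(-i\omega)\|\,\Big|\leq1 . \tag{7.1}
$$

Fix such an $\omega$ that is neither a QNM frequency nor a Matsubara frequency $-ik\kappa_i$. At fixed $s=-i\omega$, expanding the factors of (2.4) and using (2.7) gives $|B_\Lambda(s)|\asymp\Lambda^{2\mu|\mathrm{Im}\,\omega|}$. Here $\asymp$ means that the ratio is bounded above and below by positive constants, which may depend on $\omega$.

It follows that $\|\Theta_\Lambda(s)\|\asymp\Lambda^{2|\mathrm{Im}\,\omega|/\kappa}$ in all three cases. For one horizon this is immediate. For two horizons it follows from (5.2) and (5.3). For Schwarzschild, the bounds on $h_1$ and $h_2$ apply at the fixed point $-\bar s$, and the determinant then fixes both singular values.

Passing from $W_{cM}$ to the $M$ least damped modes changes the norm by a bounded factor, by (ii). Hence

$$
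\|(\omega-\mathcal H_W)^{-1}\|_E\asymp M^{2|\mathrm{Im}\,\omega|/\kappa}. \tag{7.2}
$$

The right side equals $e^{|\mathrm{Im}\,\omega|\,\tau_M}$. The growth of the resolvent in the lower half-plane thus measures the same time as the plateau.

## 8 Discussion

We have shown that a sum of $M$ QNMs can retain its energy until $(2/\kappa)\log M$, up to a bounded correction, and no longer. The coefficient is independent of mass, spin, multipole and choice of hyperboloidal slicing.

Section 3.1 suggests a heuristic reading. A set of $M$ modes resolves a coordinate distance $M^{-2}$ from the horizon, and an outgoing ray starting there needs a time $\kappa^{-1}\log M^2$ to escape. For the comparison with scrambling suggested in [1], the time to use is $\frac{\beta}{2\pi}\log M^2$.

Our constants are not uniform in $l$ or $\vec k$, so we have not bounded sums in which these grow with $M$. We established a limiting shape for the growth curve only for one horizon. With two radiating ends we have the position and width of the fall, but not its shape. The Schwarzschild result relies on the quoted asymptotics (6.1). Extremal horizons lie outside our assumptions, as do rotating black holes and charged fields, for which the flux need not have a sign.

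## A Properties of $\Theta_W$

Let $R=(s-A)^{-1}$. Using $A+A^\dagger=-K^\dagger K$, we find

$$
\Theta_W\Theta_W^\dagger=1-2\,\mathrm{Re}\,s\;(KR)(KR)^\dagger . \tag{A.1}
$$

This gives the statements about singular values in (i). The formula for the inverse follows by continuation from the imaginary axis. Sylvester's determinant identity gives $\det\Theta_W=\det(s+A^\dagger)/\det(s-A)$, which is (2.4).

Similarly, $Y=1-2\,\mathrm{Re}\,s\,R$ obeys $Y^\dagger Y=1-2\,\mathrm{Re}\,s\,(KR)^\dagger(KR)$. Comparing with (A.1),

$$
\|\Theta_W(s)\|=\|1-2\,\mathrm{Re}\,s\,(s-A)^{-1}\|\qquad(\mathrm{Re}\,s<0). \tag{A.2}
$$

For (ii), decompose $W'=W\oplus W^\perp$ and write $K'=(K,\tilde K)$. Invariance of $W$ and the flux law force

$$
A'=\begin{pmatrix}A&-K^\dagger\tilde K\\0&\tilde A\end{pmatrix},\qquad \tilde A+\tilde A^\dagger=-\tilde K^\dagger\tilde K .
$$

Inverting the triangular matrix $s-A'$ gives $\Theta_{W'}=\Theta_W\tilde\Theta$, with $\tilde\Theta$ built from $\tilde A$ and $\tilde K$.

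For (iii), note that $\Theta_W$ maps the input $a$ to the output $b$ of the system

$$
\dot\xi=A\xi-K^\dagger a,\qquad b=a+K\xi .
$$

An input supported at negative times prepares the state $\xi(0)=Za=-\int_0^\infty e^{At}K^\dagger a(-t)\,dt$. We have

$$
ZZ^\dagger=-\int_0^\infty\frac{d}{dt}\left(e^{At}e^{A^\dagger t}\right)dt=1,
$$

so $Z$ maps the unit ball onto the unit ball of $W$. For $\tau\geq0$, the flux law gives $\|P_{>\tau}b\|^2=E[\xi(\tau)]$. This proves (2.5).

For (iv), any two solutions of this system obey $\partial_t\langle\xi',\xi\rangle=a'^\dagger a-b'^\dagger b$. Taking $a'=0$ and $a$ supported at positive times gives $\int_0^\infty b'^\dagger\,\Theta_Wa\,dt=0$. Since $A$ is invertible and $W$ is closed under conjugation, we may choose $\overline{b'}=\mathrm{Res}\,e^{st}v(s)$. With $a=Ne^{-Nt}e_i$, the integral is

$$
\mathrm{Res}_{s=s_0}\;v(s)^T\,\Theta_W(-s)\,e_i\,\frac{N}{N-s}.
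$$

Letting $N\to\infty$ gives (2.6).

## B Proof of (2.7) and (2.8)

**Radial solutions.** The analytic structure of these solutions is standard; see for example [13]. We recall it with the bounds we need. Near a horizon, write $V=\sum_{n\geq1}V_ny^n$ and $u_i=e^{-s|x|}g(y,s)$, with $g=\sum_n g_ny^n$ and $g_0=1$. Then

$$
4n\kappa_i(n\kappa_i+s)\,g_n=\sum_{n'=1}^nV_{n'}\,g_{n-n'} . \tag{B.1}
$$

Choose $y_0>0$ with $\sum|V_n|y_0^n\leq\kappa_i^2$. Outside the discs $|s+k\kappa_i|<\kappa_i/4$, $k\geq1$, induction gives $|g_n|\leq y_0^{-n}$. Each $g_n$ has at most a simple pole in each disc, so the maximum principle bounds $(s+k\kappa_i)g_n$ inside.

Integrating the radial equation to any fixed $x$ costs at most a factor $Ce^{C|s|}$. Hence $u_i\sin(\pi s/\kappa_i)/s$ and its $x$-derivative are entire functions of $s$ of exponential type.

In the strip $|\mathrm{Re}\,s|\leq\sigma$, the function $m=e^{-sx}u_1$ solves

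$$
m(x)=1+\int_{-\infty}^x\frac{1-e^{-2s(x-x')}}{2s}\,V(x')\,m(x')\,dx' .
$$

Since $e^{2\sigma|x|}V$ is integrable at the horizon, iteration gives $m=1+O(1/|s|)$ and $m'=O(1)$ for large $|s|$. With two horizons the same holds for $u_2$, and so $J=2s+O(1)$ in the strip. Thus (5.1) is bounded there, provided $J$ has no zeros in the strip. We confirm this below.

At a reflecting end, let $u_2=|x|^{\nu+1/2}m$ with $m(0)=1$ and $m'(0)=0$. Put $\tilde V=V-(\nu^2-\frac14)/x^2$. Then

$$
\left(|x|^{2\nu+1}m'\right)'=|x|^{2\nu+1}(s^2+\tilde V)\,m .
$$

Iteration gives $|m|\leq\cosh\big(|x|(|s|^2+\sup|\tilde V|)^{1/2}\big)$. So $u_2$ and $u_2'$ are entire of exponential type. In both cases we define the entire function

$$
\hat J(s)=\frac{\mathrm{Wr}[u_2,u_1]}{\prod_{\text{horizons}}\Gamma(1+s/\kappa_i)} .
$$

**Stability.** A zero of $\hat J$ with $\mathrm{Re}\,s\geq0$ would give a regular mode, whose energy is positive by assumption. For $\mathrm{Re}\,s>0$ this energy would grow. For imaginary $s\neq0$ it would be constant despite a non-zero flux. Both contradict (2.2). For $s=0$ the energy vanishes on integrating by parts, which is again a contradiction.

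**Regularity at a horizon.** Let $\varphi(x,s)$ be a radial solution that is meromorphic near $s_0$, with $\mathrm{Re}\,s_0<0$. Near a horizon write $\varphi=\alpha_{\rm in}u_i(-s)+\alpha_{\rm out}u_i(s)$. Then

$$
e^{st}\varphi=e^{s(t-|x|)}\left[\alpha_{\rm in}\,y^{-s/\kappa_i}g(y,-s)+\alpha_{\rm out}\,g(y,s)\right]. \tag{B.2}
$$

The residue of the second term at $s_0$ is analytic at $y=0$. If $\alpha_{\rm in}$ has a pole of order $n\geq1$, the residue of the first term has the non-zero leading behaviour $y^{-s_0/\kappa_i}\log^{n-1}y$. It is smooth exactly when $n=1$ and $s_0=-k\kappa_i$, and in that case it vanishes at $y=0$.

So $\mathrm{Res}\,e^{st}\varphi$ is smooth at the horizon if and only if $\alpha_{\rm in}/\Gamma(1+s/\kappa_i)$ is holomorphic at $s_0$. Its value on the horizon is then $\mathrm{Res}\,e^{s\tau}\alpha_{\rm out}$.

**Multiplicities.** Every solution equal to $e^{s_0t}$ times a polynomial in $t$ can be written uniquely as $\mathrm{Res}\,e^{st}\varphi$, where the Cauchy data $w(s)$ of $\varphi$ at a fixed $x$ form a principal part at $s_0$. This follows by induction on the degree, because the top coefficient solves the radial equation. With a reflecting end we instead take $\varphi=w(s)u_2$, with $w$ a scalar.

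Since $\alpha_{\rm in}=\pm\mathrm{Wr}[\varphi,u_i]/(2s)$, regularity says that $\mathcal M(s)w(s)$ is holomorphic, for a holomorphic square matrix $\mathcal M$ with $\det\mathcal M=\pm\hat J$. Putting $\mathcal M$ in local Smith normal form shows that these principal parts form a space of dimension $\mathrm{ord}_{s_0}\hat J$. Thus the QNMs are the zeros of $\hat J$, with multiplicity. In particular, $J$ has no zeros for $|\mathrm{Re}\,s|\leq\sigma$.

**Counting and the sum rule.** We use Lindelöf's theorem [18, §2.10]. If an entire function of exponential type is non-zero at the origin, then it has $O(\Lambda)$ zeros $z_n$ in $|z|\leq\Lambda$, and $\sum_{|z_n|\leq\Lambda}1/z_n$ is bounded. Apply this to

$$
\frac{\hat J(s)}{\prod_i\Gamma(1-s/\kappa_i)}=\mathrm{Wr}[u_2,u_1]\prod_i\frac{\sin(\pi s/\kappa_i)}{\pi s/\kappa_i}.
$$

Its zeros are the points $-\lambda$ and $k\kappa_i$, $k\geq1$. Hence $\dim W_\Lambda\leq C\Lambda$, and

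$$
\sum_{|\lambda|\leq\Lambda}\frac1\lambda=\sum_i\sum_{k\leq\Lambda/\kappa_i}\frac1{k\kappa_i}+O(1)=\mu\log\Lambda+O(1).
$$

**The sector.** We use complex scaling. Set $\tilde V=V$ if there is no reflecting end. The expansions at the ends, together with analyticity on the compact interval between them, show that $\tilde V$ extends holomorphically and boundedly to the points $e^{i\vartheta}x$ with $|\vartheta|\leq2\theta$, for some $0<\theta\leq\pi/8$.

Suppose that a QNM has $\pi/2\leq\arg s\leq\pi/2+\theta$. Put $\tilde s=e^{-2i\theta}s$ and $\phi(x)=u_1(e^{-2i\theta}x,s)$. Then $\phi$ decays like $e^{-\tilde s|x|}$ at each horizon. The term $(\nu^2-\frac14)/x^2$ is unchanged by the rotation, so

$$
\partial_x\,\mathrm{Im}(\bar\phi\,\phi')=\mathrm{Im}\left[\tilde s^2+e^{-4i\theta}\,\tilde V(e^{-2i\theta}x)\right]|\phi|^2 .
$$

At a reflecting end, $\mathrm{Im}(\bar\phi\phi')=O(|x|^{2\nu+2})$. The left side therefore integrates to zero, and

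$$
|s|^2\sin2\theta\leq|\mathrm{Im}\,\tilde s^2|\leq\sup|\tilde V| .
$$

So only finitely many QNMs lie in this sector or its conjugate. Since all QNMs decay, $\mathrm{Re}\,\lambda\geq c|\lambda|$.

## C An estimate on a half-disc

Let $F$ be a scalar or matrix function that is holomorphic in $\{|s|<\Lambda,\ \mathrm{Re}\,s>0\}$ and continuous on the closure. Suppose that $\|F\|\leq C$ on the diameter, and that

$$
\int_{-\pi/2}^{\pi/2}\log^+\|F(\Lambda e^{i\theta})\|\,d\theta\leq C\Lambda . \tag{C.1}
$$

Then $\|F(s)\|\leq Ce^{C\,\mathrm{Re}\,s}$ for $|s|\leq\Lambda/2$ in the half-disc.

Indeed, $\log\|F\|$ is subharmonic, so it is bounded by its Poisson integral. On the arc, the Poisson kernel of the half-disc is the difference of the disc kernels at $s$ and $-\bar s$. For $|s|\leq\Lambda/2$ this difference is at most $C\,\mathrm{Re}\,s/\Lambda$ per unit angle, which proves the claim.

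Condition (C.1) is preserved under sums and products. It holds for each of the following kinds of function, and these cover all the factors used in sections 5 and 6.

- A function bounded by $Ce^{C|s|}$.
- The reciprocal of a fixed non-zero entire function of exponential type, by Jensen's formula.
- The products $B_\Lambda^{\pm1}$ and $D_i^{\pm1}$. These have $O(\Lambda)$ factors, and $\int\big|\log|e^{i\theta}-z|\big|\,d\theta$ is bounded uniformly for $|z|\leq1$.

## D The function $\rho$ for Schwarzschild

**Upper bounds.** For $\mathrm{Re}\,s\geq0$ and $s\neq0$, the function $m=e^{sx}u_2$ solves

$$
m(x)=1+\int_x^\infty\frac{1-e^{-2s(x'-x)}}{2s}\,V(x')\,m(x')\,dx' .
$$

Iteration shows that $m$ is continuous in $s$ on this set and holomorphic in its interior, with

$$
|m|\leq\exp\left(\frac1{|s|}\int_x^\infty|V|\right),\qquad |m'|\leq\int_x^\infty|Vm| .
$$

Together with the bounds on $u_1$ in appendix B, this gives the stated analyticity and upper bounds for $\rho$ away from the origin. The two integral equations also give $J(s)/(2s)\to1$ as $s\to+\infty$.

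For small $|s|$, the decay $V=O(x^{-2})$ shows that $u_2$ and $xu_2'$ are bounded at $x=1/|s|$. On $1\leq x\leq1/|s|$ they obey a linear system in the variable $\log x$ with bounded coefficients. Grönwall's inequality then gives $|\rho|\leq C|s|^{-q}$. These arguments apply equally to the Zerilli potential.

**Proof of (6.3).** For the Regge-Wheeler potentials, write

$$
u_1=e^{sx}\,r^{1-j}\sum_{n\geq0}w_n(r-1)^n,\qquad w_0=1 .
$$

The radial equation becomes

$$
(n+1)(n+1+2s)w_{n+1}+\big[(n+1-j)(n-j)-L+2s(2n+1-j)\big]w_n+2s(n-j)w_{n-1}=0 . \tag{D.1}
$$

At $2s=-k$, the three coefficients are $-a_n$, $-d_n$ and $-c_n$, where

$$
a_n=(n+1)(k-n-1),\qquad d_n=L+k(2n+1-j)-(n+1-j)(n-j),\qquad c_n=k(n-j).
$$

Let $\mathcal D_n$ be the leading $n\times n$ minor of the tridiagonal matrix with rows $(c_n,d_n,a_n)$, $n=0,\dots,k-1$. For $n<k$, the recurrence gives $w_n=(-1)^n\mathcal D_n/(a_0\cdots a_{n-1})$. Since $a_0\cdots a_{k-2}=((k-1)!)^2$, the row $n=k-1$ of (D.1) gives

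$$
\left|\mathrm{Res}_{s=-k/2}\,w_k\right|=\frac{|\mathcal D_k|}{2\,k!\,(k-1)!}. \tag{D.2}
$$

Because $c_j=0$, the determinant $\mathcal D_k$ is the product of $\mathcal D_j$ and the determinant of the block $n\geq j$. For $j=0,1,2$ we find, respectively,

$$
\mathcal D_j=1,\qquad \mathcal D_j=L,\qquad \mathcal D_j=L(L-2)-3k .
$$

The last of these vanishes at the algebraically special frequency, where the pole is known to be absent [19]. In all three cases $|\mathcal D_j|\geq1$ for large $k$.

In the block $n\geq j$ we have $a_n,c_n\geq0$, and

$$
d_n-a_n-c_n=L+(n+1)^2-(n+1-j)(n-j)\geq1 .
$$

Gaussian elimination has pivots $\pi_j=d_j$ and $\pi_n=d_n-c_na_{n-1}/\pi_{n-1}$. By induction, $\pi_n\geq a_n+1$. So the determinant of the block is at least $a_j\cdots a_{k-2}\geq((k-1)!)^2/(2k^2)$. It follows that (D.2) is at least $1/(4k^3)$ for large $k$.

The residue of $u_1$ at $s=-k/2$ is a radial solution whose leading term is $(\mathrm{Res}\,w_k)\,e^{-kx/2}(r-1)^k$. With $x=r+\log(r-1)+x_0$, it must equal $(\mathrm{Res}\,w_k)\,e^{-k(1+x_0)}u_1(k/2)$. Inserting this into (6.2) gives

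$$
\left|\mathrm{Res}_{s=k/2}\,\rho\right|\geq\frac{e^{-k(1+x_0)}}{4k^3}\,\frac{|J(k/2)|}{k}.
$$

The last factor tends to one, which proves (6.3).

Finally, Regge-Wheeler solutions are mapped to Zerilli solutions by a first-order operator that tends to $\partial_x+\lambda_*$ at both ends, where $\lambda_*=L(L-2)/6$ [20]. This multiplies $\rho$ by $(\lambda_*+s)/(\lambda_*-s)$. So (6.3) holds for the Zerilli potential as well.
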